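# A short proof that every natural number is a sum of four palindromes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banks proved that every natural number is a sum of forty-nine decimal palindromes. We prove this in under a page, with four in place of forty-nine. The summands are written down directly, using one identity and one division by 9. The proof uses no induction, no tracking of carries and no outside results.

## 1. Introduction

A *palindrome* is a nonnegative integer whose decimal expansion, written without leading zeros, reads the same in both directions. As in [1], zero is both a natural number and a palindrome.

**Theorem.** *Every natural number is a sum of four palindromes.*

Adding forty-five zeros gives the main theorem of Banks [1]: the palindromes form an additive basis of the natural numbers, and every natural number is a sum of forty-nine of them.

**Previous results.** We know of three earlier proofs that the decimal palindromes form an additive basis.

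- Banks [1] obtains 49 summands using four lemmas. He normalizes the leading digit and then runs an induction. Each step clears one digit from each end by subtracting eighteen suitably chosen numbers. The digits left in the middle are treated separately.
- Gao [3] gives a simpler induction of the same kind, based on two greedy algorithms, and obtains $O(g)$ summands in every base $g\ge2$. As that paper notes, it uses more palindromes than Banks does.
- Cilleruelo, Luca and Baxter [2] obtain three summands in every base $g\ge5$. Their proof sorts integers into thirteen types, uses five algorithms with adjustments to the central digits, and treats integers with fewer than seven digits separately.

Three is optimal in base ten, as the number 21 shows. In fact, Zakharov [5] proved that almost no integers are sums of two palindromes. Rajasekaran, Shallit and Smith [4] settled bases 2, 3 and 4 by computer, using automata.

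**What is new.** The bound four follows from [2], so the contribution here is the proof. The arguments in [1, 2, 3] build their summands digit by digit, from the outside in. We replace that recursion with a single cancellation. Inserting a middle digit into a palindrome of even length shifts its left half and leaves its right half in place. The right half therefore disappears on subtraction:

$$2951592-295592=1000\,(9\cdot295+1).$$

Taking the nines' complement of the shorter palindrome turns this difference into a sum of two palindromes, up to a known constant. This gives two palindromes whose sum has an adjustable upper half and a fixed lower half $99\cdots9$. A third palindrome supplies the required lower half, and a fourth brings the number to the right size.

To our knowledge this argument is new. Summands of staggered lengths already occur in [1, 2, 3], and Gao [3] also allows leading zeros temporarily. Approximating a number by mirroring its first half is folklore.

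## 2. The proof

For a string $w$ of digits, let $w^*$ be its reversal and let $[w]$ be its value in base ten, with leading zeros allowed. Juxtaposition inside brackets means concatenation.

**Lemma.** *Let $B=10^k$ with $k\ge1$. Every integer $m$ with $3B^2\le m<5B^2$ is a sum of three palindromes.*

*Proof.* Let $u$ be the string of the last $k$ digits of $m+1$, and put $P=[u^*u]$. Then $0\le P<B^2$ and $P\equiv m+1\pmod B$. Hence

$$m+1-P-B^2=Bt \tag{1}$$

for an integer $t$ with $B<t\le4B$. Write $t=9x+d$ with $0\le d\le8$. Then $B/10\le x<B/2$, so $x=[w]$ for a string $w$ of $k$ digits whose first digit is between 1 and 4. Put

$$Q=[w\,d\,w^*],\qquad R=(B^2-1)-[w\,w^*].$$

The number $Q$ is a palindrome. Since $B^2-1$ consists of $2k$ nines, $R$ is obtained from $ww^*$ by replacing each digit $e$ with $9-e$. So $R$ is a palindrome with $2k$ digits, and its first and last digits are at least 5. Now

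$$[w\,d\,w^*]-[w\,w^*]=\bigl(10Bx+Bd+[w^*]\bigr)-\bigl(Bx+[w^*]\bigr)=B(9x+d)=Bt.$$

Thus $Q+R=B^2-1+Bt$, and (1) gives

$$m=P+Q+R.$$

If $u^*u$ does not begin with 0, then $P$ is a palindrome and we are done. Otherwise, raise the first and last digits of $u^*u$ from 0 to 1, and lower the first and last digits of $R$ by 1. Both results are palindromes. Their sum is still $P+R$, because both strings have length $2k$. ∎

*Proof of the Theorem.* Suppose first that $n<400$. Dividing by 101, and then dividing the remainder by 11, gives $n=101a+11b+c$ with $0\le a\le3$, $0\le b\le9$ and $0\le c\le10$. Here $101a$ and $11b$ are palindromes, and $c$ is a sum of two one-digit numbers.

Now let $n\ge400$. Choose $B=10^k$ with $k\ge1$ and $4B^2\le n<400B^2$. The nonnegative integer $N=n-4B^2$ has $L\le2k+3$ digits. Replace its last $\lfloor L/2\rfloor$ digits with the reversal of its first $\lfloor L/2\rfloor$ digits. This gives a palindrome $S$ with

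$$|N-S|<10^{\lfloor L/2\rfloor}\le10^{k+1}\le B^2.$$

Hence $n-S=4B^2+(N-S)$ lies strictly between $3B^2$ and $5B^2$. By the Lemma, it is a sum of three palindromes. ∎

## 3. Remarks

**An example.** Take $n=314159265$. Then $B=1000$, $N=310159265$ and $S=310151013$, so $m=n-S=4008252$. The number $m+1$ ends in 253, so $P=352253$. Equation (1) gives $t=2656=9\cdot295+1$. Therefore $Q=2951592$ and $R=999999-295592=704407$, and

$$314159265=310151013+352253+2951592+704407.$$

**Other bases.** The same proof gives four summands in every base $g\ge7$. Replace $9,10,11,101,400$ with $g-1,\ g,\ g+1,\ g^2+1,\ 4g^2$, so that $0\le d\le g-2$. Only the bound on $x$ needs rechecking. Since $4g<(g-1)(g-2)$ for $g\ge7$, it becomes

$$\frac Bg\le x\le\frac{4B}{g-1}<\frac{(g-2)B}{g}.$$

The first digit of $w$ therefore lies between 1 and $g-3$. So the outer digits of $R$ are at least 2, which is all that the last step of the Lemma requires.

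## References

[1] W. D. Banks, *Every natural number is the sum of forty-nine palindromes*, Integers **16** (2016), Paper A3. arXiv:1508.04721.

[2] J. Cilleruelo, F. Luca and L. Baxter, *Every positive integer is a sum of three palindromes*, Math. Comp. **87** (2018), 3023–3055. arXiv:1602.06208.

[3] Y. Gao, *Represent a natural number as the sum of palindromes in various bases*, arXiv:1508.06185 (2015).

[4] A. Rajasekaran, J. Shallit and T. Smith, *Sums of palindromes: an approach via automata*, Proceedings of STACS 2018. arXiv:1706.10206.

[5] D. Zakharov, *Most integers are not a sum of two palindromes*, arXiv:2402.10808 (2024).
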